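\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dK}{d_{\mathcal{K}}}
\newcommand{\Fraisse}{Fra{\"\i}ss{\'e}}

\title[A direct construction of \Fraisse\ limits]{A Direct Construction of \Fraisse\ Limits for Relational Metric Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryant, Nies and Tupper proved that a \Fraisse\ class of relational metric structures with the bounded Amalgamation Property has an exactly ultrahomogeneous limit. Their proof rests on Ben Yaacov's theory of approximate limits. We give a short proof from the definitions, including existence, universality and uniqueness. It uses only a qualitative form of bounded amalgamation, which is also necessary for the conclusion.
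\end{abstract}

\maketitle

\section{Introduction}

Many universal and homogeneous objects are best understood through their one-point extensions. The Rado graph and the ordered rationals contain every admissible one-point extension of each of their finite subsets. From this, a back-and-forth argument gives universality, ultrahomogeneity and uniqueness, as it does for every \Fraisse\ limit \cite{Fraisse}. The same is true of the Urysohn space \cite{Urysohn}, with one added difficulty. That space is obtained as a completion, and completing creates new finite subsets whose extensions must be found as well.

For general metric structures this difficulty cannot be overcome, and the limits in Ben Yaacov's \Fraisse\ theory \cite{BY} are only approximately ultrahomogeneous. Bryant, Nies and Tupper \cite[Thm.~15]{BNT} showed that for relational structures one further hypothesis, the bounded Amalgamation Property (bAP), makes the limit exactly ultrahomogeneous. They applied this to stochastic processes, diversities and $L_1$ diversities. Their proof, the only one we know of, has two layers. Existence, universality, uniqueness and the approximate extension property are quoted from \cite{BY}, where they are proved using a calculus of approximate isometries and an approximate back-and-forth argument. Exact extensions are then found by an induction that builds a Cauchy sequence together with a growing sequence of auxiliary structures.

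Here we remove the first layer and shorten the second. The approximate extension property asks for an exact copy of a finite structure in nearly the right position, and producing such a copy already takes an infinite approximation. We ask only that the realized one-point extensions of each tuple be dense among all its one-point extensions. A union of a chain has this property, and the triangle inequality passes it to the completion. Under bAP it already implies exact extension: any approximate solution lies near one with half the error, by an argument that makes no reference to earlier approximations. The classical back-and-forth argument then gives all the conclusions together. The proof is in Section~\ref{sec:main} and quotes no result from \cite{BY}, \cite{BNT} or elsewhere.

The ingredients have a history. The chain construction and the back-and-forth argument are those of \Fraisse\ theory, and the completion step is implicit in \cite{BY}. Successive approximation of an extension goes back to Urysohn and is the idea of \cite[Thm.~14]{BNT}; we arrange it as in the proof of the open mapping theorem. Our qualitative form of bAP is a quantifier-free relative of the $d$-finiteness of Ben Yaacov and Usvyatsov \cite{BU}, which they use in a similar way to realize types exactly in approximately saturated models. For particular classes, direct constructions of ultrahomogeneous limits were given by Doucha \cite{Doucha} and by Gao and Ren \cite{GR}. What we add is a route to the general theorem that bypasses the approximate theory.

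Section~\ref{sec:hyp} concerns the hypotheses and is not needed for the proof. We first show that the qualitative form of bAP holds whenever the limit is ultrahomogeneous. We then justify two conventions: the maximum in the definition of bAP ranges over finitely many predicates, and predicates are required to be continuous rather than uniformly continuous. All three applications in \cite{BNT} fall under these conventions, and the theorem is false without either of them.

\section{\Fraisse\ classes of metric structures}\label{sec:defs}

We recall the definitions of \cite[Sec.~2]{BNT}, which specialize those of \cite{BY}.

\begin{defn}
Let $\LL$ be a set of predicate symbols, including a binary symbol $d$. An \emph{$\LL$-structure} is a complete metric space $(A,d)$ with a continuous function $R\colon A^m\to\mathbb{R}$ for each $m$-ary $R\in\LL$. An \emph{embedding} is a map preserving all predicates, and a \emph{finite partial isomorphism} is an embedding defined on a finite subset. A structure is \emph{ultrahomogeneous} if each finite partial isomorphism from it to itself extends to an automorphism.
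\end{defn}

Tuples may be empty or have repeated entries, and $d(\bar a,\bar b)=\max_i d(a_i,b_i)$. Throughout, $\K$ is a nonempty class of finite $\LL$-structures.

\begin{defn}
A \emph{$\K$-prestructure} is a metric space, possibly incomplete, with real-valued interpretations of the symbols such that every finite subset is a member of $\K$. If it is an $\LL$-structure, we call it a \emph{$\K$-structure}. The class $\K$ has
\begin{enumerate}
\item \emph{HP} if every structure that embeds in a member of $\K$ is in $\K$;
\item \emph{JEP} if any two members of $\K$ embed in a common member;
\item \emph{AP} if any two members of $\K$ with a common substructure $A$ have embeddings into a common member that agree on $A$.
\end{enumerate}
\end{defn}

We write $\bar a\equiv\bar b$ if $a_i\mapsto b_i$ is a well-defined partial isomorphism, and call the equivalence class of a tuple its \emph{type}. We use the same notation for a tuple and its type.

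\begin{defn}
Let $\K$ have HP and JEP, and let $\K_n$ be the set of types of $n$-tuples from members of $\K$. For $\bar a,\bar b\in\K_n$ put
\[
\dK(\bar a,\bar b)=\inf\{d(\bar a',\bar b') : \bar a'\equiv\bar a \text{ and } \bar b'\equiv\bar b \text{ lie in one member of } \K\}.
\]
The class has \emph{PP} if each $(\K_n,\dK)$ is separable and complete, and \emph{CP} if each $n$-ary predicate is continuous on $\K_n$. It is a \emph{\Fraisse\ class} if it has HP, JEP, AP, PP and CP.
\end{defn}

Two facts are immediate from the definition of $\dK$. First,
\begin{equation}\label{eq:lip}
\dK(\bar a,\bar b)\le d(\bar a,\bar b)\quad\text{for $\bar a,\bar b$ in the same $\K$-prestructure.}
\end{equation}
Second, each coordinate map $\bar a\mapsto(a_{i_1},\dots,a_{i_m})$ is $1$-Lipschitz from $\K_n$ to $\K_m$. So under CP all the functions
\begin{equation}\label{eq:atomic}
\bar a\mapsto R(a_{i_1},\dots,a_{i_m})
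\end{equation}
are continuous on $\K_n$. In a \Fraisse\ class $\dK$ is a metric. It separates types because the functions \eqref{eq:atomic} do, and the triangle inequality follows by amalgamating a joint copy of $\bar a,\bar b$ and a joint copy of $\bar b,\bar c$ over $\bar b$.

\begin{defn}
Let $\bar a$ be an $n$-tuple in a $\K$-prestructure $M$. An \emph{extension} of $\bar a$ is an element of $\K_{n+1}$ whose first $n$ entries have the type of $\bar a$. We write it as $(\bar a,z)$, and we write $E(\bar a)$ for the set of extensions, with the distance $\dK$. A point $w\in M$ \emph{realizes} $(\bar a,z)$ if $(\bar a,w)\equiv(\bar a,z)$. We say that $M$ has
\begin{enumerate}
\item the \emph{dense extension property} if, for each tuple $\bar a$ in $M$, the extensions realized in $M$ are dense in $E(\bar a)$;
\item the \emph{exact extension property} if every extension of every tuple in $M$ is realized in $M$.
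\end{enumerate}
\end{defn}

The next definition is that of an approximate limit in \cite[Defs.~8 and 9]{BNT}.

\begin{defn}
A \emph{limit} of a \Fraisse\ class $\K$ is a separable $\K$-structure $M$ with the following property. Given $B\in\K$, a tuple $\bar a$ in $B$, an embedding $h$ of $\bar a$ into $M$ and $\epsilon>0$, some embedding $f\colon B\to M$ satisfies $d(f\bar a,h\bar a)<\epsilon$.
\end{defn}

A separable $\K$-structure with the exact extension property is a limit, since $h$ can be extended to $B$ one point at a time. Every limit has the dense extension property: taking $B=(\bar a,z)$ and $h$ the identity, \eqref{eq:lip} gives
\[
\dK\bigl((\bar a,fz),(\bar a,z)\bigr)\le d\bigl((\bar a,fz),(f\bar a,fz)\bigr)<\epsilon .
\]

\section{Dense versus exact extension}\label{sec:main}

An \emph{amalgam} of two extensions $(\bar a,w)$ and $(\bar a,z)$ is a tuple $(\bar a,w,z)$ in a member of $\K$ whose subtuples $(\bar a,w)$ and $(\bar a,z)$ have the given types. We allow $w=z$. The following is \cite[Def.~13]{BNT}.

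\begin{defn}\label{def:bAP}
Let $\LL$ have finitely many symbols of each arity. For $\bar a,\bar b\in\K_n$ put
\[
d_\infty(\bar a,\bar b)=\max\,\bigl|R(a_{i_1},\dots,a_{i_m})-R(b_{i_1},\dots,b_{i_m})\bigr|,
\]
where the maximum is over $1\le i_1<\dots<i_m\le n$ and $m$-ary $R\in\LL$. The class $\K$ has \emph{bAP} if there are constants $c_n$ such that any two extensions $(\bar a,w),(\bar a,z)\in\K_n$ have an amalgam with $d(w,z)\le c_n\,d_\infty((\bar a,w),(\bar a,z))$.
\end{defn}

The linear bound plays no part in our proof. We need only the following condition, which makes sense in any language.

\begin{defn}
The class $\K$ has \emph{cAP (the continuous Amalgamation Property)} if
\begin{enumerate}
\item[(i)] any two extensions $(\bar a,w)$ and $(\bar a,z)$ have an amalgam, and
\item[(ii)] for each $(\bar a,z)$ and $r>0$ there is $\delta>0$ such that the amalgam can be chosen with $d(w,z)<r$ whenever $\dK((\bar a,w),(\bar a,z))<\delta$.
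\end{enumerate}
\end{defn}

Given CP, bAP implies cAP. Indeed, $d_\infty(\,\cdot\,,(\bar a,z))$ is a maximum of finitely many continuous functions and vanishes at $(\bar a,z)$. For empty $\bar a$, both (i) and (ii) follow from JEP and the definition of $\dK$, so it does not matter whether bAP is assumed in that case.

The first two lemmas let us adjoin points and take completions.

\begin{lem}\label{lem:adjoin}
Let $\K$ satisfy HP, JEP and \textup{(i)}. Any extension $(\bar a,z)$ of a tuple in a countable $\K$-prestructure $D$ is realized in a $\K$-prestructure $D\cup\{z\}$. Consequently $\K$ has AP.
\end{lem}

\begin{proof}
List $D$ as $b_1,b_2,\dots$ and put $\bar b_k=(\bar a,b_1,\dots,b_k)$. Starting from $(\bar b_0,z)=(\bar a,z)$, amalgamate $(\bar b_k,b_{k+1})$ with $(\bar b_k,z)$ to obtain $(\bar b_{k+1},z)$. These tuples agree with one another, so they define the predicates on $D\cup\{z\}$, where we identify $z$ with $b_k$ if their distance is zero. Every finite subset lies in one of the tuples, and so is in $\K$. To amalgamate $B$ and $C$ over $A$, adjoin the points of $C\setminus A$ to $B$ one at a time.
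\end{proof}

\begin{lem}\label{lem:complete}
Let $\K$ be a \Fraisse\ class. The predicates of a $\K$-prestructure $D$ extend to its metric completion $M$ so that $M$ is a $\K$-structure.
\end{lem}

\begin{proof}
By \eqref{eq:lip} and the completeness of $\K_n$, the map sending a tuple in $D^n$ to its type extends to a continuous map $\tau\colon M^n\to\K_n$. For $n$-ary $R$ put $R^M=R\circ\tau$, which is continuous by CP. The identities
\[
R^M(a_{i_1},\dots,a_{i_m})=R\bigl(\tau(\bar a)_{i_1},\dots,\tau(\bar a)_{i_m}\bigr)
\]
hold on $D^n$, and hence on $M^n$ by continuity. For the same reason $d^M$ is the metric of the completion. So each $\bar a\in M^n$ has the type $\tau(\bar a)\in\K_n$.
\end{proof}

\begin{lem}\label{lem:dense}
For every \Fraisse\ class $\K$ there is a separable $\K$-structure with the dense extension property.
\end{lem}

\begin{proof}
Take any $D_0\in\K$. Given a countable $\K$-prestructure $D_k$, use PP to choose a countable dense subset of $E(\bar b)$ for each tuple $\bar b$ in $D_k$. Realize these countably many extensions in turn by Lemma~\ref{lem:adjoin}, and call the union $D_{k+1}$. Then $D=\bigcup_k D_k$ is countable and has the dense extension property. Let $M$ be its completion, as in Lemma~\ref{lem:complete}.

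Let $(\bar a,z)$ be an extension of a tuple in $M$, and let $\epsilon>0$. Choose $\bar b$ in $D$ with $d(\bar a,\bar b)<\epsilon$. By Lemma~\ref{lem:adjoin} we may take $z$ to lie in a $\K$-prestructure containing $(\bar a,\bar b)$. Choose $w\in D$ with $\dK((\bar b,w),(\bar b,z))<\epsilon$. By this choice and \eqref{eq:lip}, consecutive terms of
\[
(\bar a,w),\quad(\bar b,w),\quad(\bar b,z),\quad(\bar a,z)
\]
are less than $\epsilon$ apart in $\dK$. So $\dK((\bar a,w),(\bar a,z))<3\epsilon$.
\end{proof}

The next step is the only one that uses (ii).

\begin{thm}\label{thm:exact}
Let $\K$ be a \Fraisse\ class with cAP. A $\K$-structure $M$ with the dense extension property has the exact extension property.
\end{thm}

\begin{proof}
Fix an extension $(\bar a,z)$ of a tuple in $M$. For $r>0$ let
\[
U_r=\{w\in M : (\bar a,w)\text{ and }(\bar a,z)\text{ have an amalgam with }d(w,z)<r\}.
\]
We claim that each $w\in U_r$ is at distance less than $r$ from a point of $U_{r/2}$. Take an amalgam $(\bar a,w,z)$ with $d(w,z)<r$, and let $\delta$ be given by (ii) for $(\bar a,z)$ and $r/2$. The extensions $(\bar a,w,x)$ that satisfy
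\[
d(w,x)<r\qquad\text{and}\qquad \dK\bigl((\bar a,x),(\bar a,z)\bigr)<\delta
\]
form an open subset of $E(\bar a,w)$, and this subset contains $(\bar a,w,z)$. By density some $x\in M$ satisfies both inequalities. The second gives $x\in U_{r/2}$, which proves the claim.

Take any $w_0\in M$. By (i) it lies in some $U_r$. The claim gives points $w_k\in U_{r/2^k}$ with $d(w_k,w_{k+1})<r/2^k$, and these converge to some $w\in M$. By \eqref{eq:lip},
\[
\dK\bigl((\bar a,w),(\bar a,z)\bigr)\le d(w,w_k)+r/2^k\longrightarrow 0,
\]
so $w$ realizes $(\bar a,z)$.
\end{proof}

We can now prove \cite[Thm.~15]{BNT}.

\begin{thm}\label{thm:main}
Let $\K$ satisfy HP, JEP, PP, CP and either bAP or, more generally, cAP. Then $\K$ is a \Fraisse\ class and has a limit $M$, unique up to isomorphism. This limit has the exact extension property, is ultrahomogeneous, and is universal for separable $\K$-structures. Any separable ultrahomogeneous $\K$-structure in which all members of $\K$ embed is isomorphic to $M$.
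\end{thm}

\begin{proof}
By Lemma~\ref{lem:adjoin}, $\K$ is a \Fraisse\ class. Lemma~\ref{lem:dense} and Theorem~\ref{thm:exact} give a separable $\K$-structure $M$ with the exact extension property, which is therefore a limit.

Let $N$ be a separable $\K$-structure and let $\phi$ be a finite partial isomorphism from $N$ to $M$, possibly empty. The exact extension property lets us add any point of $N$ to the domain of $\phi$. Adding the points of a countable dense set in turn, and extending by continuity, we get an embedding $N\to M$. So $M$ is universal.

If $N$ also has the exact extension property, we can use alternate steps to put a countable dense subset of $M$ into the range. The resulting embedding has dense and complete range, so $\phi$ extends to an isomorphism. Taking $N=M$ shows that $M$ is ultrahomogeneous.

For the two uniqueness statements it now suffices to check the exact extension property. A limit has the dense extension property, so Theorem~\ref{thm:exact} applies to it. If $N$ is ultrahomogeneous and all members of $\K$ embed in it, then an extension $(\bar a,z)$ of a tuple in $N$ has a copy $(\bar b,v)$ in $N$, and an automorphism taking $\bar b$ to $\bar a$ takes $v$ to a point realizing $(\bar a,z)$.
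\end{proof}

\section{The hypotheses of the theorem}\label{sec:hyp}

\subsection{Continuous amalgamation is necessary}

Theorem~\ref{thm:main} covers every \Fraisse\ class, in any language, for which its conclusion holds. To show this we use Effros's theorem \cite{Effros}: if a Polish group acts continuously and transitively on a Polish space, then each orbit map $g\mapsto gx$ is open. Its application to homogeneous metric structures is well known; see for example \cite{BHI}.

\begin{thm}
A \Fraisse\ class with an ultrahomogeneous limit $M$ has cAP.
\end{thm}

\begin{proof}
Condition (i) follows from AP. As in the last sentence of the previous proof, $M$ has the exact extension property. So for (ii) we may take $(\bar a,z)$ in $M$. Fix $r>0$.

With the topology of pointwise convergence, $\mathrm{Aut}(M)$ is a Polish group. It acts continuously and transitively on the closed set $X=\{\bar b\in M^n:\bar b\equiv\bar a\}$. By Effros's theorem there is $\delta\in(0,r/2)$ such that each $\bar b\in X$ with $d(\bar a,\bar b)<\delta$ equals $g\bar a$ for an automorphism $g$ with $d(z,gz)<r/2$.

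Suppose $\dK((\bar a,w),(\bar a,z))<\delta$. By the exact extension property $M$ contains a tuple $(\bar b,v)\equiv(\bar a,w)$ with $d((\bar b,v),(\bar a,z))<\delta$. Choose $g$ for $\bar b$ as above. Then $(\bar a,g^{-1}v,z)$ is an amalgam, and $d(g^{-1}v,z)=d(v,gz)<\delta+r/2<r$.
\end{proof}

\subsection{Bounded amalgamation needs a finite maximum}

The finiteness assumption in Definition~\ref{def:bAP} is tacit in \cite{BNT}. There $d_\infty$ is written as a maximum, and the proof uses its continuity. We show that the theorem fails if infinitely many binary predicates are allowed, even when the maximum is always attained.

Let $\K$ consist of the finite metric spaces with a $\{0,1\}$-valued unary predicate that marks some of the points, subject to three rules. Unmarked points are at distance at most $1$, distinct marked points are at distance exactly $1$, and the distance from a marked to an unmarked point lies in $[1,2]$. For rationals $p<q$ add the predicate $R_{p,q}(x,y)=\varphi_{p,q}(d(x,y))$, where $\varphi_{p,q}$ is $0$ up to $p$, is $1$ from $q$ on, and is linear in between. HP is clear, and CP holds because each predicate is Lipschitz with one constant for the whole class.

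\emph{bAP.} If $(\bar a,w)\equiv(\bar a,z)$, identify $w$ with $z$. Otherwise the marking or some $R_{p,q}$ witnesses $d_\infty\ge1$, so any amalgam satisfies the bound with $c_n=2$. An amalgam exists trivially if $w$ or $z$ is an entry of $\bar a$. In the remaining case put
\[
d(w,z)=\min\bigl\{\lambda,\ \min_i\,(d(w,a_i)+d(a_i,z))\bigr\},
\]
where $\lambda=2$ if exactly one of $w,z$ is marked and $\lambda=1$ otherwise. This obeys the three rules, and it defines a metric because $|d(w,a_i)-d(z,a_i)|\le\lambda$ for all $i$. The maximum defining $d_\infty$ is attained, since the terms coming from the $R_{p,q}$ either all vanish or include the value $1$.

\emph{JEP and PP.} Let $N_n$ consist of the unmarked cube $[1,2]^n$ with the maximum metric, together with marked points $1,\dots,n$, where $d(x,i)=x_i$. This is a compact $\K$-structure. Any member $\{y_1,\dots,y_m\}$ of $\K$ with $m\le n$ embeds in it as follows. A marked $y_i$ goes to $i$. An unmarked $x$ goes to the vector whose $i$th coordinate is $d(x,y_i)$ if $y_i$ is marked, $1+d(x,y_i)$ if $y_i$ is unmarked, and $1$ if $i>m$. This gives JEP. By \eqref{eq:lip} it also makes $\K_n$ a continuous image of $(N_n)^n$, hence compact, which gives PP.

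Now suppose a $\K$-structure has the exact extension property, and let $a$ be an unmarked point in it. For each $t\in[1,2]$ there is a marked point at distance $t$ from $a$. These uncountably many points are at mutual distance $1$, so the structure is not separable. Hence $\K$ has no ultrahomogeneous limit.

\subsection{Uniformly continuous predicates}

We have followed \cite{BY} in asking that predicates be continuous, whereas \cite[Def.~1]{BNT} asks for uniform continuity. Nothing is lost by this. Suppose all members of $\K$ embed in some structure with uniformly continuous predicates. Its moduli of continuity are then valid in every $\K$-structure, since a modulus for an $m$-ary predicate is a condition on $2m$ points at a time. So the two notions of $\K$-structure coincide, and Theorem~\ref{thm:main} holds under either definition.

If there is no such structure, then no limit can exist under the stricter definition. This happens for finite metric spaces with the extra predicate $d^2$. That class satisfies the hypotheses of Theorem~\ref{thm:main}, because finite metric spaces do, and the new predicate is continuous on $\K_2$, leaves $\dK$ unchanged and does not decrease $d_\infty$. But $d^2$ is not uniformly continuous on any space in which all finite subsets of $\mathbb{R}$ embed.

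\begin{thebibliography}{9}

\bibitem{BY} I.~Ben Yaacov, \emph{\Fraisse\ limits of metric structures}, J. Symb. Log. \textbf{80} (2015), 100--115. arXiv:1203.4459.

\bibitem{BU} I.~Ben Yaacov and A.~Usvyatsov, \emph{On $d$-finiteness in continuous structures}, Fund. Math. \textbf{194} (2007), 67--88.

\bibitem{BHI} A.~Berenstein, C.~W. Henson and T.~Ibarluc\'{\i}a, \emph{Existentially closed measure-preserving actions of free groups}, arXiv:2203.10178.

\bibitem{BNT} D.~Bryant, A.~Nies and P.~Tupper, \emph{\Fraisse\ limits for relational metric structures}, J. Symb. Log. \textbf{86} (2021). Numbering follows arXiv:1901.02122.

\bibitem{Doucha} M.~Doucha, \emph{Universal and ultrahomogeneous Polish metric structures}, arXiv:1305.0501.

\bibitem{Effros} E.~G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem{Fraisse} R.~\Fraisse, \emph{Sur l'extension aux relations de quelques propri\'et\'es des ordres}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 363--388.

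\bibitem{GR} S.~Gao and X.~Ren, \emph{The amalgamation property and Urysohn structures in continuous logic}, arXiv:2302.05867.

\bibitem{Urysohn} P.~Urysohn, \emph{Sur un espace m\'etrique universel}, Bull. Sci. Math. \textbf{51} (1927), 43--64 and 74--90.

\end{thebibliography}

\end{document}
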